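\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\hp}{{\widehat{p}}}
\newcommand{\hx}{{\widehat{x}}}
\newcommand{\hu}{{\widehat{u}}}
\newcommand{\tF}{{\widetilde{F}}}
\newcommand{\thh}{{\widetilde{h}}}

\begin{document}

\title[On the Bender-Brody-M\"uller Hamiltonian]{Comment on the Hilbert spaces available to the Bender-Brody-M\"uller Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent C.~M.~Bender, D.~C.~Brody and M.~P.~M\"uller \cite{BBM} have put forward a candidate for the Hilbert-P\'olya operator, building on ideas of Berry and Keating \cite{BK} and of Connes \cite{Co99}. Up to a factor $2$, it is $H=\Delta^{-1}A\Delta$, where $A=(\hx\hp+\hp\hx)/2$ generates the dilations of the half-line and $\Delta f(x)=f(x)-f(x-1)$. Its formal eigenfunctions are Hurwitz $\zeta$-functions:
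\begin{equation}
\label{eq-psi}
\psi_z(x)=-\zeta(z,x+1),\qquad \Delta\psi_z=x^{-z},\qquad
H\psi_z=E_z\psi_z,\quad E_z=\imath(z-\tfrac12).
\end{equation}
The Dirichlet condition $\psi_z(0)=0$ selects the zeros of $\zeta$. The nontrivial ones will be written $\rho=\beta+\imath\gamma$. The size of $\psi_z$ is given by the Euler-Maclaurin formula: for $a\geq1$ and $\sigma=\Re z>0$,
\begin{equation}
\label{eq-EM}
\zeta(z,a)=\frac{a^{1-z}}{z-1}+\frac{a^{-z}}{2}
 -z\int_0^\infty\frac{\{t\}-1/2}{(t+a)^{z+1}}\,dt .
\end{equation}
The integral is $O(a^{-\sigma}/\sigma)$. After an integration by parts it is also $O((1+|z|)a^{-1-\sigma})$.

\vspace{.1cm}

\noindent Bellissard \cite{Be17} objected that $\hp$ has no selfadjoint extension in $L^2(0,\infty)$, that this space does not contain $\psi_z$ when $\Re z=1/2$, and that passing to $\Hh_\alpha=L^2(x^\alpha dx)$ displaces the critical line. The reply \cite{BBM2} was that the inner product has to be changed by a metric operator. Liu \cite{Liu} has since treated the metric $\Delta^\dag\Delta$ suggested in \cite{BBM}. The associated completion of the test functions contains no $\psi_z$ with $\Re z=1/2$, and no metric $\Delta^\dag b(A)\Delta$ with $b$ bounded has a bounded inverse. That work explicitly leaves open other ambient spaces, unbounded metrics and spaces of distributions. For some different Hamiltonians, the existence of a positive metric has been tied to the Riemann Hypothesis (RH) \cite{Ya,Br26}. One might therefore expect RH to supply a metric for $H$, once a weight has made the $\psi_\rho$ normalizable.

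\vspace{.1cm}

\noindent The main result of this note, Theorem~2, says that it does not. {\bf For every locally finite weight or measure that makes the $\psi_\rho$ normalizable, $H$ fails to be closable, even on their linear span, and every bounded metric is degenerate.} Two other results complete the picture. Theorem~1 gives a closed realization of $H$ with the right eigenvalues in a Sobolev space. Theorem~4 determines all selfadjoint realizations in all Hilbert spaces of distributions. An announced proof of RH is mentioned in \cite{Br26}, but nothing below assumes RH or the simplicity of the zeros.

\vspace{.3cm}

\noindent {\bf Problem 1:} What is the operator, and does it have a domain? Let $\Dd'$ be the space of distributions on $(0,\infty)$, and let $\langle f,v\rangle$ denote the pairing with a test function $v\in C_c^\infty(0,\infty)$. Set
$$
Mf(x)=\int_{x-1}^xf(y)\,dy,\qquad B=-\imath\,(x\partial-\tfrac12).
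$$
Then $M$ maps $\Dd'$ continuously to the distributions on $(1,\infty)$. Moreover $\Delta=\partial M$ and $A\partial=\partial B$, so that formally $H=M^{-1}BM$. This is the prescription of \cite{BBM}, where $M^{-1}$ appears as a Bernoulli series and periodic terms are discarded. To discard them rigorously, call $f\in\Dd'$ {\em flat} if
$$
\frac1{\log N}\sum_{n\leq N}\frac{f'(\cdot+n)}{n}\longrightarrow0\quad\text{in }\Dd' .
$$
This holds in particular when $f'(x)\to0$ at infinity. If $f$ is flat and $Mf=0$, then $f$ is periodic, hence constant, hence zero. Thus $M$ is injective on flat distributions, and $H$ can be defined by
\begin{equation}
\label{eq-def}
Hf=g\quad\Longleftrightarrow\quad f,g\ \text{are flat and}\ \ Mg=BMf .
\end{equation}
A flatness condition of this kind was used by M\"uller \cite{Mu17}, who defined a variant of $H$ on a vector space without topology.

\vspace{.1cm}

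\noindent Termwise integration and analytic continuation give $M\psi_z=x^{1-z}/(1-z)$. Also $\psi_z'=z\zeta(z+1,x+1)=O(x^{-\sigma})$. Hence eq.~(\ref{eq-psi}) holds for $\Re z>0$, $z\neq1$. For a test function $f$,
\begin{equation}
\label{eq-test}
Hf(x)=-\imath\Big(xf'(x)+\tfrac12f(x)+\sum_{n\geq0}f'(x+n)\Big).
\end{equation}
Indeed, the right side $g$ satisfies $\Delta g=A\Delta f$, so $Mg-BMf$ is a constant, and this constant vanishes for large $x$.

\vspace{.1cm}

\noindent {\bf Theorem 1.} {\em Let $\Ee$ be the Hilbert space of locally absolutely continuous functions on $[0,\infty)$ with $f(0)=0$ and $\|f\|^2=\int_0^\infty|f'|^2\,dx/(1+x)<\infty$. On the domain $\{f\in\Ee: Hf\in\Ee\}$, the operator $H$ is closed and densely defined. Its eigenvalues are exactly the $E_\rho$, and its eigenvectors are the multiples of the $\psi_\rho$.}

\vspace{.1cm}

\noindent {\em Proof.} If $f\in\Ee$, the numbers $a_n=|\langle f'(\cdot+n),v\rangle|$ satisfy $\sum a_n^2/n<\infty$. So $\sum_{n\leq N}a_n/n=O(\sqrt{\log N})$ and $f$ is flat. Convergence in $\Ee$ implies convergence in $\Dd'$, so the graph (\ref{eq-def}) is closed. By eq.~(\ref{eq-test}), the domain contains the test functions whose derivative vanishes near the integers. Their derivatives are the test functions on $(0,\infty)\setminus\NM$ with zero integral. These are dense in $L^2(dx/(1+x))$, because the integral is not a continuous functional there.

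\noindent Let $Hf=E_zf$ with $0\neq f\in\Ee$ and $z$ any complex number. Then $Mf=cx^{1-z}$ with $c\neq0$. Since $c(1-z)x^{-z}=Mf'$ lies in $L^2((1,\infty),dx/x)$, it follows that $\Re z>0$. The injectivity of $M$ gives $f=c$ if $z=1$, and $f=c(1-z)\psi_z$ otherwise. The condition $f(0)=0$ excludes the first case and gives $\zeta(z)=0$ in the second. Conversely $\psi_\rho\in\Ee$, since $\beta>0$. \hfill$\Box$

\vspace{.3cm}

\noindent {\bf Problem 2:} Can a weight, possibly combined with a metric, make $H$ selfadjoint? The answer below uses only the pairs $(\psi_\rho,E_\rho)$. It is therefore independent of the meaning given to $\hp$ or $\Delta^{-1}$, and of any choice of domain.

\vspace{.1cm}

\noindent {\bf Theorem 2.} {\em Let $\nu$ be a positive Borel measure on $[0,\infty)$, finite on bounded sets, with $\nu((0,\infty))>0$. Suppose that all the $\psi_\rho$ belong to $L^2(\nu)$, and let $\Vv$ be their closed span. Then there are finite sums such that, in $L^2(\nu)$ as $j\to\infty$,
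\begin{equation}
\label{eq-main}
\sum_\rho c_{j,\rho}\,\psi_\rho\longrightarrow0,\qquad
\sum_\rho c_{j,\rho}\,E_\rho\,\psi_\rho\longrightarrow Q\neq0 .
\end{equation}
Consequently:

\noindent {\rm (a)} no closable operator $T$ in $L^2(\nu)$ satisfies $T\psi_\rho=E_\rho\psi_\rho$ for all $\rho$;

\noindent {\rm (b)} if $q$ is a bounded sesquilinear form on $\Vv$, positive or not, such that $q(E_\rho\psi_\rho,\psi_{\rho'})=q(\psi_\rho,E_{\rho'}\psi_{\rho'})$ for all $\rho,\rho'$, then $q(f,Q)=0$ for all $f\in\Vv$.}

\vspace{.1cm}

\noindent Examples are $d\nu=(1+x)^{-3}dx$ and $d\nu=e^{-x}dx$; singular and atomic measures are allowed too. Statement (a) is immediate from eq.~(\ref{eq-main}). For (b), let $g_j$ be the first sum in eq.~(\ref{eq-main}). Then $q(\psi_\rho,Q)=\lim q(E_\rho\psi_\rho,g_j)=0$ for each $\rho$.

\vspace{.1cm}

\noindent The idea behind eq.~(\ref{eq-main}) is that eigenfunctions of very high energy can be superposed so as to approach the plane wave $e(x)=e^{2\pi\imath x}$. The proof relies on three classical facts. In Problem~2, zeros are counted with multiplicity and $\Lambda$ is the von Mangoldt function.

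\vspace{.1cm}

\noindent (i) {\em The explicit formula} \cite{Bo}. Let $F$ be smooth on $(0,\infty)$, zero for large $y$ and $O(y)$ at the origin. With $\tF(z)=\int_0^\infty F(y)y^{z-1}dy$ and $\gamma_0$ Euler's constant,
\begin{align*}
\sum_\rho\tF(\rho)={}&\tF(0)+\tF(1)-\sum_{n\geq2}\Lambda(n)\Big(F(n)+\frac{F(1/n)}{n}\Big)-(\log4\pi+\gamma_0)F(1)\\
&-\int_1^\infty\Big\{F(y)+\frac{F(1/y)}{y}-\frac{2F(1)}{y}\Big\}\frac{y\,dy}{y^2-1}.
\end{align*}

\noindent (ii) {\em Distribution of the zeros} \cite[Chapter 9]{Ti}. There are $O(\log Y)$ zeros with $|\gamma-Y|\leq1$. The gaps between consecutive ordinates tend to $0$ (Littlewood). For each $\theta>1/2$ there is $\delta\in(0,1)$ such that only $O(Y^{1-\delta})$ zeros have $\beta<1-\theta$ and $|\gamma|\leq Y$ (Carlson).

\noindent (iii) {\em Exponential sums over primes} \cite{IK}. The limit
$$\kappa(x)=\lim_{X\to\infty}\frac1X\sum_{n\leq X}\Lambda(n)e(nx)$$
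exists for every real $x$. It is $0$ for irrational $x$ (Vinogradov). It is $\mu(r)/\varphi(r)$ if $x$ is rational with reduced denominator $r$, by the prime number theorem in progressions. In particular $|\kappa(x)|\leq1/2$ unless $2x\in\ZM$.

\vspace{.1cm}

\noindent Sums of Hurwitz and periodic $\zeta$-functions over the zeros have been evaluated in \cite{Fu89,GS07,TWS}. Step~1 is a smoothed estimate of the same family, made uniform on the whole half-line.

\vspace{.1cm}

\noindent {\em Step 1: a sum over the zeros.} Put $\hu(\xi)=\int u(s)e(-\xi s)\,ds$. Let $\Uu$ be the space of smooth $u$ supported in $[1,4]$ such that $\hu$ vanishes at all nonzero integers. For $u\in\Uu$, an integer $N\geq2$ and $x\geq0$, set
$$
h_u(y)=\frac{e(y)}{N}\,u\Big(\frac yN\Big),\qquad F(y)=\sum_{k\geq1}h_u\big(y(x+k)\big).
$$
Unless stated otherwise, implied constants do not depend on $N$, $x$, $y$ or $\rho$. Each application of $y\partial_y$ to $h_u$ costs a factor $O(N)$. Integration by parts therefore gives, for every fixed $L$,
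\begin{equation}
\label{eq-h}
\thh_u(\rho)\ll N^{\beta-1}(1+|\rho|/N)^{-L}.
\end{equation}
The function $F$ vanishes for $y\geq4N$. If $d(y)$ is the distance from $y$ to $\ZM$, then
\begin{equation}
\label{eq-F}
F(y)\ll\min\Big(\frac1y,\frac1{N\,d(y)}\Big),\qquad\quad
F'(y)\ll N\ \text{ on }[\tfrac12,2].
\end{equation}
The first and last bounds come from counting the nonzero terms, of which there are at most $4N/y$. The middle one follows by summation by parts against $e(ky)$.

\noindent When $xy\leq N$, the terms with $k\leq0$ would all vanish, so Poisson's formula applies:
$$
F(y)=\frac1y\sum_{j\in\ZM}e(jx)\,\hu\big(N(j/y-1)\big).
$$
Since $u\in\Uu$, the term $j=0$ is zero, and
\begin{equation}
\label{eq-P}
\begin{aligned}
F(y)&\ll(y/N)^L&&\text{if } y\leq\tfrac12,\ xy\leq N,\\
F(1/n)&=0&&\text{if } n\geq2,\ x\leq nN,\\
F(1)&=\hu(0)\,e(x)&&\text{if } x\leq N.
\end{aligned}
\end{equation}
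Thus (i) applies to $F$, and $\tF$ is entire. The identity $\tF(z)=\thh_u(z)\zeta(z,x+1)$, which is clear for $\Re z>1$, then holds everywhere.

\noindent Eqs.~(\ref{eq-F}) and (\ref{eq-P}), with Chebyshev's bound, give
$$
\int_0^{1/2}|F|\,\frac{dy}{y}\ll1+\frac{x}{N^2},\qquad
\int_{1/2}^\infty|F|\,dy\ll\sum_{m\leq4N}\frac{1+\log^+(N/m)}{N}\ll1,
$$
$$
\sum_n\Lambda(n)\frac{|F(1/n)|}{n}\ll\frac1N\sum_{n<x/N}\Lambda(n)\ll\frac{x}{N^2}.
$$
In particular $\tF(0)$ and $\tF(1)$ are $O(1+x/N^2)$.

\noindent Now split the integral in (i). On $[1,1+1/N]$ the bracket is $O(N(y-1))$, which contributes $O(1)$. On $[1+1/N,3/2]$ the terms $F(y)$ and $F(1/y)$ are $O(1/(N(y-1)))$, which contributes $O(1)$. On $[3/2,\infty)$ these two terms contribute $O(1+x/N^2)$ by the bounds above. What remains is
$$-2F(1)\int_{1+1/N}^\infty\frac{dy}{y^2-1}=-F(1)\log(2N+1).$$
Therefore, uniformly in $x\geq0$,
\begin{equation}
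\label{eq-S}
S_N(x):=\sum_\rho\thh_u(\rho)\,\zeta(\rho,x+1)
=F(1)\log N-\sum_{n\leq4N}\Lambda(n)F(n)+O\Big(1+\frac{x}{N^2}\Big).
\end{equation}
As $F(n)\ll1/n$, this shows that $S_N(x)\ll\log N$ for $x\leq N^2$.

\noindent Next fix $x$. For $n\leq N/(1+x)$, comparing a Riemann sum with its integral gives $F(n)=\hu(0)e(nx)/n+O(1/N)$. The larger $n$ contribute $O(\log(2+x))$ to eq.~(\ref{eq-S}). By (iii) and partial summation,
\begin{equation}
\label{eq-lim}
\lim_{N\to\infty}\frac{S_N(x)}{\log N}=\hu(0)\,P(x),\qquad P(x)=e(x)-\kappa(x).
\end{equation}

\vspace{.1cm}

\noindent {\em Step 2: convergence in $L^2(\nu)$.} If RH holds, put $\theta=1/2$. Otherwise let $\theta\in(1/2,1)$ be the real part of some zero. In both cases there is a zero with real part $1-\theta$, so eq.~(\ref{eq-EM}) and the hypotheses on $\nu$ imply $(1+x)^\theta\in L^2(\nu)$. Call $\rho$ {\em regular} if $\beta\geq1-\theta$ and {\em exceptional} otherwise, and set
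$$
f_N[u]=-\frac1{\log N}\sum_{\rho\ \rm regular}\thh_u(\rho)\,\psi_\rho .
$$
For regular zeros, eq.~(\ref{eq-EM}) gives $\|\psi_\rho\|_{L^2(\nu)}\ll|\rho|$. By eq.~(\ref{eq-h}) the series converges absolutely in $L^2(\nu)$, and it still does when its terms are multiplied by $E_\rho$.

\noindent The exceptional zeros, which exist only if $\theta>1/2$, are negligible for $x\leq N^2$. To see this, let $Y=N^{1+\delta}$ with $\delta$ as in (ii). Since $\zeta(\rho,x+1)\ll(1+x)|\rho|^2$, eq.~(\ref{eq-h}) with $L$ large shows that the zeros with $|\gamma|>Y$ contribute $O(1/N)$ to $\sum|\tF(\rho)|$. The discs of radius $\theta-1/2$ around the other exceptional zeros lie in the strip $|\Re z|\leq1/2$, and they cover each point $O(\log N)$ times. For $|\sigma|\leq1/2$, Plancherel's formula and eqs.~(\ref{eq-F}), (\ref{eq-P}) give
$$
\int|\tF(\sigma+\imath t)|^2dt\ll\int_0^{1/2}\frac{|F|^2}{y^2}\,dy+\int_{1/2}^\infty|F|^2dy
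\ll\frac1{N^2}+\frac{x^3}{N^5}+\sum_{m\leq4N}\frac1{mN}.
$$
This is $O((1+x)N^{-1}\log N)$. By the mean value inequality on the discs, the sum of $|\tF(\rho)|^2$ over these zeros is $O((1+x)N^{-1}\log^2N)$. Their number is $O(N^{1-\delta^2})$, so the Cauchy-Schwarz inequality yields
$$
\sum_{\rho\ \rm exceptional}|\tF(\rho)|\ll N^{-\delta^2/2}\,(1+x)^{1/2}\log N .
$$
Together with Step~1, this shows that $f_N[u]\to\hu(0)P$ pointwise, and that $f_N[u](x)\ll(1+x)^{1/2}$ for $x\leq N^2$.

\noindent For $x\geq N^2$, put $a=x+1$. Eq.~(\ref{eq-EM}) gives $\zeta(\rho,a)\ll a^{1-\beta}/|\rho|+|\rho|a^{-\beta}$ for regular $\rho$. With eq.~(\ref{eq-h}),
$$
f_N[u](x)\ll\frac1{\log N}\sum_\rho\Big(1+\frac{|\rho|}N\Big)^{-3}
\Big\{\frac{(a/N)^\theta}{|\rho|}+\frac{|\rho|}{N}\Big\}
\ll\Big(\frac aN\Big)^\theta\log N+N\ll a^\theta .
$$
Hence $f_N[u]\ll(1+x)^\theta$ on the whole half-line. By dominated convergence, $f_N[u]\to\hu(0)P$ in $L^2(\nu)$ for every $u\in\Uu$.

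\vspace{.1cm}

\noindent {\em Step 3: the action of $H$.} From now on fix
\begin{equation}
\label{eq-u}
u=1_{[0,1]}\ast1_{[0,1]}\ast u_0,\qquad 0\leq u_0\in C_c^\infty(1,2),\qquad \textstyle\int u_0=1 .
\end{equation}
Then $\hu$ vanishes to second order at the nonzero integers. Hence $u$, $u_1(s)=su(s)$ and $u_2(s)=su'(s)+u(s)/2$ all belong to $\Uu$. The Mellin transform of $yh_u'$ is $-z\thh_u(z)$, which gives
$$
E_\rho\,\thh_u(\rho)=2\pi N\,\thh_{u_1}(\rho)-\imath\,\thh_{u_2}(\rho).
$$
By Step~2, the series $f_N[u]/N$ tends to $0$. Multiplying its terms by $E_\rho$ turns it into
$$
2\pi f_N[u_1]-\frac{\imath}{N}f_N[u_2]\;\longrightarrow\;Q=2\pi\,\widehat{u_1}(0)\,P .
$$
Here $\widehat{u_1}(0)>0$, and $|P|\geq1/2$ outside $\frac12\ZM$. Truncating the series proves eq.~(\ref{eq-main}), unless $\nu$ is carried by $\frac12\ZM$.

\vspace{.1cm}

\noindent {\em Step 4: measures carried by $\frac12\ZM$.} Since $\zeta(z,1/2)=(2^z-1)\zeta(z)$, both $\psi_\rho(0)$ and $\psi_\rho(-1/2)$ vanish. For positive $x\in\frac12\ZM$, the relation $\Delta\psi_\rho=x^{-\rho}$ then gives
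$$\psi_\rho(x)=\sum_{0\leq k<x}(x-k)^{-\rho}.$$
This is $O((1+x)^{1/2})$ uniformly over the zeros with $\beta\geq1/2$. Dirichlet's approximation theorem provides $t_j\to\infty$ such that $p^{\imath t_j}\to1$ for every prime $p$. By Littlewood's theorem and the symmetry $\rho\mapsto1-\overline\rho$, there are zeros $\rho_j$ with $\gamma_j-t_j\to0$ and $\beta_j\geq1/2$. Along a subsequence, $\beta_j$ has a limit $\beta_\ast$. By dominated convergence $\psi_{\rho_j}$ tends in $L^2(\nu)$ to $Q(x)=\sum_{0\leq k<x}(x-k)^{-\beta_\ast}$, which is positive for $x>0$. Meanwhile $\psi_{\rho_j}/E_{\rho_j}\to0$. This completes the proof of Theorem~2. \hfill$\Box$

\vspace{.1cm}

\noindent The spaces $\Hh_\alpha$ of \cite{Be17} need a separate argument. For $\beta=1/2$, eq.~(\ref{eq-EM}) and $\psi_\rho'(0)=\rho\zeta(\rho+1)\neq0$ show that $\psi_\rho\in\Hh_\alpha$ exactly when $-3<\alpha<-2$. In this range the weight is not integrable at the origin.

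\vspace{.1cm}

\noindent {\bf Proposition 3.} {\em Let $-3<\alpha<-2$. The restriction of $H$ to the test functions $f$ with $Hf\in\Hh_\alpha$ is not closable in $\Hh_\alpha$. Moreover, if all the $\psi_\rho$ lie in $\Hh_\alpha$, no inner product on their span with a norm equivalent to that of $\Hh_\alpha$ makes $H$ symmetric.}

\vspace{.1cm}

\noindent {\em Proof.} Let $g_N(x)=N^{-1}\cos(2\pi x)\,u(x/N)$. By eq.~(\ref{eq-test}), $Hg_N$ is bounded uniformly in $N$ and $x$. By Poisson's formula it equals $2\pi\imath\sin2\pi x$ on $[0,N]$. So $g_N\to0$ and $Hg_N\to2\pi\imath\sin2\pi x$ in $\Hh_\alpha$.

\noindent For $\Re z=1/2$, put $b_z(x)=1-(1+x)^{-z}$ and $R_z=\sum_{k\geq1}k^{-z}D_k$, where $D_kf(x)=f(x/k)$. The $k$-th term has norm $k^{\alpha/2}$, and $\alpha/2<-1$. Hence $R_z$ is Lipschitz in $z$, and it is uniformly bounded together with its inverse $\sum\mu(k)k^{-z}D_k$. The vector $b_z\in\Hh_\alpha$ is also Lipschitz in $z$, and $|b_z|\geq1-(1+x)^{-1/2}$ bounds its norm from below. At a zero,
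$$\psi_\rho(x)=\sum_{k\geq1}\big(k^{-\rho}-(k+x)^{-\rho}\big)=R_\rho b_\rho(x).$$
It follows that $\|\psi_\rho-\psi_{\rho'}\|\ll|\rho-\rho'|\,\|\psi_\rho\|$ for zeros on the critical line. If $H$ were symmetric for an equivalent inner product, all zeros would lie on this line and the $\psi_\rho$ would be orthogonal for that product. This would give $\|\psi_\rho-\psi_{\rho'}\|\gg\|\psi_\rho\|$ for $\rho\neq\rho'$, in contradiction with Littlewood's theorem. \hfill$\Box$

\vspace{.3cm}

\noindent {\bf Problem 3:} What if the inner product is unrelated to any weight? Call {\em selfadjoint realization} a Hilbert space $\Kk$, continuously embedded in $\Dd'$, together with a selfadjoint operator $T$ on $\Kk$ such that each $f$ in the domain of $T$ has two properties. First, $Tf=Hf$ in the sense of eq.~(\ref{eq-def}). Second, $f(0)=0$ whenever $f$ extends continuously to $[0,\infty)$. No formula for the norm is assumed, and $\Kk$ is not required to contain any $\psi_\rho$.

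\vspace{.1cm}

\noindent {\bf Theorem 4.} {\em The selfadjoint realizations are exactly the spaces
$$
\Kk=\Big\{f=\sum_{\rho\in Z}c_\rho\psi_\rho\;:\;\|f\|^2=\sum_{\rho\in Z}w_\rho|c_\rho|^2<\infty\Big\},
$$
with $T$ the diagonal operator $T\psi_\rho=E_\rho\psi_\rho$. Here $Z$ is any set of distinct zeros on the critical line, and the $w_\rho$ are any positive numbers with $\sum_{\rho\in Z}1/w_\rho<\infty$.}

\vspace{.1cm}

\noindent {\em Proof.} Write $z=1/2+\imath t$ with $t$ real, let $u$ be as in eq.~(\ref{eq-u}), and put $v_\pm(x)=e(\pm x)u(x)$. The first task is to show that, for each test function $v$,
\begin{equation}
\label{eq-weak}
\sup_{t,\,n\geq0}|\langle\psi_z'(\cdot+n),v\rangle|<\infty,\quad
\sup_t|\langle\psi_z,v\rangle|<\infty,\quad
\lim_{t\to\pm\infty}|\langle\psi_z,v_\pm\rangle|=1 .
\end{equation}
Suppose that $\int v=0$. Then $V(y)=\sum_{k\geq1}v(y-k)$ vanishes for $y\leq1$. For large $y$ it coincides with a smooth periodic function of mean zero. Analytic continuation from $\Re z>1$ gives, as an improper integral,
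\begin{equation}
\label{eq-V}
\langle\psi_z(\cdot+n),v\rangle=-\int_{n+1}^\infty V(y-n)\,y^{-z}\,dy .
\end{equation}
For $Y\geq1$ and an integer $m\neq0$,
$$\int_Y^\infty e(my)y^{-z}dy=2\int_{\sqrt Y}^\infty e^{\imath\Phi(s)}ds,\qquad \Phi(s)=2\pi ms^2-2t\log s.$$
If $mt\geq0$ then $|\Phi''|\geq4\pi$. If $mt<0$ then $|\Phi'|\geq4\pi$, and $\Phi'$ has at most two intervals of monotonicity. By van der Corput's lemmas \cite[Chapter 4]{Ti}, these integrals are bounded by an absolute constant. Expanding the periodic part of $V$ in a Fourier series shows that (\ref{eq-V}) is bounded in $t$ and $n$.

\noindent Applied to $v'$, this gives the first claim in eq.~(\ref{eq-weak}). For the second, it remains to treat $v=u$. In that case $\langle\psi_z,u\rangle$ is an average of $M\psi_z=x^{1-z}/(1-z)$ over $[2,4]$, which is bounded. For $v=v_+$, which has zero integral, $V(y)=e(y)$ when $y\geq4$. By the Riemann-Lebesgue lemma, $-\langle\psi_z,v_+\rangle$ differs by $o(1)$ from
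$$
\int_0^\infty e(y)y^{-z}dy=\Gamma(1-z)\,(2\pi)^{z-1}e^{\imath\pi(1-z)/2}.
$$
The squared modulus of this number is $e^{\pi t}/(2\cosh\pi t)$, which tends to $1$ as $t\to+\infty$. Complex conjugation gives the case of $v_-$.

\vspace{.1cm}

\noindent Let $Z$ and $(w_\rho)$ be as in the statement. Then $\sum|c_\rho|\ll\|f\|$. By eq.~(\ref{eq-weak}), the series converges in $\Dd'$ and depends continuously on $(c_\rho)$. Its sum is flat, by dominated convergence. Since $\Delta f=\sum c_\rho x^{-\rho}$ converges absolutely,
\begin{equation}
\label{eq-mean}
\lim_{X\to\infty}\frac1{\log X}\int_1^X|\Delta f|^2dx=\sum_{\rho\in Z}|c_\rho|^2 .
\end{equation}
So the map $\Kk\to\Dd'$ is injective. The diagonal operator $T$ is selfadjoint, and $MTf=BMf$ holds term by term. On its domain $\sum|\rho\,c_\rho|<\infty$. By eq.~(\ref{eq-EM}) the series then converges locally uniformly on $[0,\infty)$, and $f(0)=0$. Thus $(\Kk,T)$ is a realization.

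\vspace{.1cm}

\noindent Conversely, let $(\Kk,T)$ be a realization and put $U_\tau=e^{\imath\tau T}$. For $f\in\Kk$, consider the distribution $G_f(s)=e^{-s/2}Mf(e^s)$ on $s>0$. For $f$ in the domain of $T$, eq.~(\ref{eq-def}) reads $G_{Tf}=-\imath G_f'$. Therefore $r\mapsto\langle G_{U_rf},v(\cdot+r-\tau)\rangle$ has zero derivative on $[0,\tau]$, so that
$$G_{U_\tau f}=G_f(\cdot+\tau),\qquad\tau\geq0.$$
Let $I$ be a compact interval and $\Kk_I$ the corresponding spectral subspace. Choose a test function $v$ such that $\check v(E)=\int v(\tau)e^{\imath E\tau}d\tau$ has no zero on $I$. Each $f\in\Kk_I$ can be written $f=\int v(\tau)U_\tau f_1\,d\tau$, with $f_1=\check v(T)^{-1}f\in\Kk_I$. Hence $G_f$ is the smooth function $s\mapsto\langle G_{U_sf_1},v\rangle$. The functional $g\mapsto\langle G_g,v\rangle$ is continuous on $\Kk$. So the spectral theorem provides a complex measure $m_f$ on $I$ with
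$$G_f(s)=\int_Ie^{\imath Es}\,dm_f(E),\qquad m_{b(T)f}=b\,m_f,$$
for every bounded Borel function $b$. Since $M$ is injective on flat distributions,
$$
f=\int_I(1-z)\,\psi_z\;dm_f(E),\qquad z=\tfrac12-\imath E .
$$
In particular $f$ is continuous on $[0,\infty)$. The Dirichlet condition, applied to all the vectors $b(T)f$, gives $\zeta(z)\,dm_f=0$. So $m_f$ is carried by the finitely many $E_\rho\in I$, and the spectral component of $f$ at $E_\rho$ is a multiple of $\psi_\rho$.

\noindent The union of the $\Kk_I$ is dense. Hence $\Kk$ has an orthogonal basis of eigenvectors $\psi_\rho$, indexed by a set $Z$ of zeros on the critical line. Put $w_\rho=\|\psi_\rho\|^2$. The functionals $\langle\cdot,v_\pm\rangle$ are continuous on $\Kk$, so Bessel's inequality gives $\sum|\langle\psi_\rho,v_\pm\rangle|^2/w_\rho<\infty$. By eq.~(\ref{eq-weak}), $\sum1/w_\rho<\infty$. \hfill$\Box$

\vspace{.1cm}

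\noindent Three consequences follow. First, by eq.~(\ref{eq-mean}), {\bf no selfadjoint realization contains a nonzero square integrable function}, and in particular none contains a nonzero test function. This rules out every $\Hh_\alpha$, the space $\Ee$, and any other Hilbert space of distributions that contains the test functions. Second, the logarithmically renormalized inner product suggested at the end of \cite{BBM} gives all the critical $\psi_\rho$ the same norm. When $Z$ is infinite this violates $\sum1/w_\rho<\infty$, so the completion is not a space of distributions. Third, selfadjoint realizations exist whether or not there are zeros off the critical line, and they never detect such zeros. This confirms a reservation of Bender and Brody \cite{BB18}. A similar restriction to the critical zeros occurs in \cite{Co99}, and a related Hilbert-P\'olya space is studied under RH in \cite{Su23}.

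\vspace{.3cm}

\noindent {\bf Conclusion:} The failure found in \cite{Be17} for power weights, and in \cite{Liu} for particular metrics, extends to every locally finite measure and every bounded metric, and RH does not cure it. For the singular weights $x^\alpha$, only the weaker Proposition~3 is proved here. The Hamiltonian does have a closed realization with the expected eigenvalues. Among Hilbert spaces of distributions, however, it is selfadjoint only in those obtained by listing zeros on the critical line and declaring their eigenfunctions orthogonal.

\end{document}
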